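\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\eps}{\varepsilon}

\title{Asymptotically complete sets of binary frequency squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{binary frequency square} of order $n$ is an $n\times n$ matrix over $\{0,1\}$ whose rows and columns all contain $n/2$ ones. Two of them are \emph{orthogonal} if they share a one in exactly $n^2/4$ cells. Let $f(n)$ be the size of the largest set of mutually orthogonal binary frequency squares (MOFS) of order $n$.

For $2<n\equiv2\pmod4$ it was known that $17\le f(n)<(n-1)^2$. We show that for these orders
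\[
n^2-O(n^{2-1/200})\le f(n)\le(n-2)^2+1 .
\]
It follows that $f(n)\sim n^2$ as $n\to\infty$ through all even integers. The upper bound is attained for $n=6$, where it had previously been obtained by computer enumeration.
\end{abstract}

\noindent{\bf MSC 2020 Codes: 05B15, 05B20}

\noindent Keywords: Frequency square; MOFS; partial Hadamard matrix; relation; signed group.

\section{Introduction}

Throughout, $n$ is even and $[k]=\{1,\dots,k\}$. By a \emph{frequency square} of order $n$ we mean an $n\times n$ array with $n/2$ zeroes and $n/2$ ones in every row and column. Two frequency squares are \emph{orthogonal} if their superposition contains each of the four ordered pairs $n^2/4$ times. A \emph{$k$-MOFS$(n)$} is a set of $k$ pairwise orthogonal frequency squares of order $n$, and $f(n)$ is the largest $k$ for which one exists. On replacing the symbols by $\pm1$, a $k$-MOFS$(n)$ becomes a set of $k$ orthogonal sign matrices whose row and column sums all vanish.

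Hedayat, Raghavarao and Seiden~\cite{HRS} proved that $f(n)\le(n-1)^2$, and a set of this size is called \emph{complete}. Federer~\cite{Fe} built a complete set from any Hadamard matrix of order $n$. More generally, suppose that there are $r$ orthogonal sign vectors of length $n$. We may take one of them to be constant, and then the outer products of the others show that $f(n)\ge(r-1)^2$. For $4\mid n$, de Launey~\cite{deL} obtained $f(n)\ge(1/9-o(1))n^2$. Young~\cite{Yo} has recently shown that one can take $r=n-O(n^{3/4})$ whenever $4\mid n$, which gives
\begin{equation}\label{e:0mod4}
f(n)\ge n^2-O(n^{7/4})\qquad\text{for }n\equiv0\pmod4 .
\end{equation}

This method fails for $n\equiv2\pmod4$, when there are not even three orthogonal sign vectors of length $n$. Britz, Cavenagh, Mammoliti and Wanless~\cite{BCMW} showed that $17\le f(n)<(n-1)^2$ for all such $n>2$, and found by exhaustive computation that $f(6)=17$. Later work has dealt with maximal sets and with squares of mixed type~\cite{BW,CMW,JP}. As far as we are aware, neither bound has been improved, and it was not known whether $f(n)$ is unbounded on these orders. We prove the following.

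\begin{theorem}\label{t:lower}
If $n\equiv2\pmod4$, then $f(n)\ge n^2-O(n^{2-1/200})$.
\end{theorem}

\begin{theorem}\label{t:upper}
If $n\equiv2\pmod4$, then $f(n)\le(n-2)^2+1$.
\end{theorem}

Together with \eqref{e:0mod4}, Theorem~\ref{t:lower} determines $f$ asymptotically.

\begin{corollary}
As $n\to\infty$ through the even integers, $f(n)=(1-o(1))n^2$.
\end{corollary}

Our construction owes much to~\cite{Yo}. There, a sign matrix is built whose Gram matrix falls short of a scalar matrix in a prescribed way, and the shortfall is made good by appending columns. We follow that plan, and borrow several tools from~\cite{Yo}, including a lemma of Kolpakov~\cite{Ko}. We also use Craigen's signed groups~\cite{Cr}, Seberry's use of $J-2I$ to adjust inner products~\cite{Se}, and the affine plane as it appears in the construction of Scarpis (see~\cite{Dj}). The new difficulty is to make all row and column sums vanish when the number of cells is $4\pmod8$. We meet it with two devices. One is to change signs along lines of an affine plane of odd order. The other is to delete a common cell from many overlapping subarrays.

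The paper is arranged as follows. In \S\ref{s:rank} we prove Theorem~\ref{t:upper}. In \S\ref{s:frames} we pass from squares to arbitrary sets of cells and introduce \emph{frames}. In \S\ref{s:embed} we embed a frame in a larger set of cells that carries nearly as many orthogonal functions as it has cells. In \S\ref{s:dissect} we cut the square into suitable parts, and in \S\ref{s:large} we assemble the proof of Theorem~\ref{t:lower}. Some remaining questions are discussed in \S\ref{s:conc}.

\section{Relations and rank}\label{s:rank}

In this section matrices are regarded as vectors over $\F_2$, with the standard inner product. Let $\mathcal D$ be the space of $n\times n$ matrices of the form $(u_r+v_c)_{r,c}$. In the language of~\cite{BCMW}, a set of MOFS satisfies a full \emph{relation} when its sum lies in $\mathcal D$. It is shown there that for $n\equiv2\pmod4$ this cannot happen for an even number of squares. We combine that fact, which we reprove, with a dimension count in the spirit of Stinson~\cite{St}.

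\begin{proof}[Proof of Theorem~\ref{t:upper}]
Let $\mathcal C=\mathcal D^\perp$ be the space of matrices with even row and column sums, so $\dim\mathcal C=(n-1)^2$. As $n$ is even, $(u_r+v_c)$ lies in $\mathcal C$ if and only if $\sum u_r=\sum v_c=0$. Hence $\dim(\mathcal C\cap\mathcal D)=2n-3$, and every frequency square is orthogonal to $\mathcal C\cap\mathcal D$.

Let $F_1,\dots,F_k$ be MOFS. Since $n/2$ is odd, $\langle F_i,F_i\rangle=0$ and $\langle F_i,F_j\rangle=1$ for $i\ne j$. The sum of a positive even number of the $F_i$ lies in $\mathcal C$ and has inner product $1$ with each of its summands. It therefore lies outside $\mathcal C\cap\mathcal D$. Thus the matrices $F_i+F_k$, for $i<k$, are linearly independent in $\mathcal C/(\mathcal C\cap\mathcal D)$. This space has dimension $(n-1)^2-(2n-3)=(n-2)^2$.
\end{proof}

\begin{corollary}
If $n\equiv2\pmod4$, then every set of $(n-2)^2+1$ MOFS of order $n$ satisfies a full relation.
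\end{corollary}

\begin{proof}
The matrices $F_i+F_k$ and the space $\mathcal C\cap\mathcal D$ now span $\mathcal C$. The sum $F_1+\dots+F_k$ is orthogonal to all of them, so it lies in $\mathcal D$.
\end{proof}

This accounts for the observation in~\cite{BCMW} that every $17$-MOFS$(6)$ satisfies a relation.

\section{Regions and frames}\label{s:frames}

From now on $n$ is large and all matrices are real. A \emph{region} is a set $R$ of cells of the $n\times n$ array. A \emph{rectangle} is the product of a set of rows and a set of columns, which need not be consecutive. A function $R\to\{\pm1\}$ is \emph{balanced} if it sums to zero on each row and each column of $R$. Let $\varphi(R)$ be the largest number of orthogonal balanced functions on $R$. We say that $R$ has \emph{loss} $\delta$ if $\varphi(R)\ge(1-\delta)|R|$. Our aim is to show that the whole array has small loss.

We need two results from the literature. The first is in \cite[\S3]{Yo}, and we recall its proof.

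\begin{lemma}\label{l:skew}
There is a positive integer $u=u(n)=o(\log n)$ with the following property. Let $l_1,\dots,l_{10}$ be integers in $[0,n^2]$ and let $p=1+2\sum l_\nu$. Then there is a family $\U=\U_0\cup\dots\cup\U_{10}$ of at most $u$ commuting skew-symmetric $(0,\pm1)$-matrices of order $2p$, whose supports partition the off-diagonal cells, such that
\[
\sum_{U\in\U_0}UU\T=I\qquad\text{and}\qquad\sum_{U\in\U_\nu}UU\T=4l_\nu I\quad(1\le\nu\le10).
\]
\end{lemma}

\begin{proof}
Golay pairs exist for all lengths $2^i10^j$ \cite{Tu}, and the ratio of consecutive such lengths tends to $1$. By greedy subtraction, each $l_\nu$ is therefore the total length of $o(\log n)$ polynomials $\psi$ with coefficients $\pm1$ such that $\sum\psi(z)\psi(z^{-1})=l_\nu$. Multiply all these polynomials by powers of $z$ so that their exponents partition $[(p-1)/2]$. Take $z$ to be the negacyclic shift of order $2p$. Let $\U_0=\{z^p\}$, and for each $\psi$ belonging to $l_\nu$ put $\psi-\psi\T$ and $z^p(\psi+\psi\T)$ in $\U_\nu$. These two matrices contribute $4\psi\psi\T$ to the sum.
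\end{proof}

\begin{lemma}[Kolpakov~\cite{Ko}; see {\cite[\S3]{Yo}}]\label{l:kolp}
For each $u\ge1$ there are $u$ pairwise anticommuting symmetric Hadamard matrices of order $16^u$.
\end{lemma}

For the rest of the paper we fix
\[
G=16^{u(n)}=n^{o(1)} .
\]
Let $W=\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$ and $Y=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$, so that $WY=-YW$. The next lemma is a form of Craigen's theorem on Hadamard matrices over signed groups~\cite{Cr}.

\begin{lemma}\label{l:signed}
Let $v\le n^2$ be even and let $G\mid t$. There is a $v\times v$ block matrix $T=(T_{ij})$, whose blocks are signed permutation matrices of order $t$, such that $TT\T=vI$ and $T_{1j}=T_{i1}=I$ for all $i,j$.
\end{lemma}

\begin{proof}
Write $v=2^{e+1}p$ with $p$ odd, and apply Lemma~\ref{l:skew} with $l_1=(p-1)/2$ and all other $l_\nu=0$. Choose pairwise anticommuting symmetric signed permutation matrices $\gamma_U$ of order $G$, for $U\in\U$. Matrices of the form $\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]^{\otimes i}\otimes\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]\otimes I$ will do. Then $T_0=I+\sum_UU\otimes\gamma_U$ satisfies $T_0T_0\T=2pI$. Take $W^{\otimes e}\otimes T_0\otimes I_{t/G}$ and normalise it, multiplying block columns on the right and block rows on the left by signed permutation matrices.
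\end{proof}

\begin{corollary}\label{c:signed}
Let $v\le n^2$ be even.
\begin{enumerate}
\item[(a)] If $b>G$ is a power of $2$, then a $v\times b$ rectangle $R$ has $\varphi(R)\ge(v-1)(b-G)$.
\item[(b)] If $R_1,\dots,R_v$ are disjoint regions of equal size and $\varphi(R_j)\ge t$ for all $j$, where $G\mid t$, then $\varphi(\bigcup R_j)\ge vt$.
\item[(c)] There is a Hadamard matrix of order $4Gv$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (b), let the rows of $M_j$ be $t$ orthogonal balanced functions on $R_j$, and take the rows of the block matrix $(T_{ij}M_j)$. For (c), do the same with every $M_j$ a Hadamard matrix of order $4G$. For (a), let $R_j$ be the $j$th row of the rectangle, let every $M_j$ consist of the same $b-G$ non-constant rows of a normalised Hadamard matrix of order $b$, and discard the first block row. The columns of the rectangle then have sum zero, because $\sum_jT_{ij}=0$ for $i>1$.
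\end{proof}

A region with $S(g-1)$ cells is an \emph{$(S,g)$-frame with loss $\delta$} if it carries balanced functions $F_{i,\mu}$, where $i$ takes at least $(1-\delta)S$ values and $\mu$ takes at least $(1-\delta)g$ values, such that
\begin{equation}\label{e:frame}
\langle F_{i,\mu},F_{i',\mu'}\rangle=
\begin{cases}
S(g-1)&\text{if $i=i'$ and $\mu=\mu'$,}\\
-S&\text{if $i=i'$ and $\mu\ne\mu'$,}\\
0&\text{if $i\ne i'$.}
\end{cases}
\end{equation}
We have two ways of making frames.

\begin{lemma}\label{l:copies}
Let $g\le n^2$ be even. The union of $g-1$ disjoint regions, each with $S$ cells and loss $\delta$, is an $(S,g)$-frame with loss $\delta+G/S$.
\end{lemma}

\begin{proof}
Call the regions $R_2,\dots,R_g$. Let the rows of $M_j$ be $t$ orthogonal balanced functions on $R_j$, where $G\mid t$ and $t\ge(1-\delta)S-G$. Take $T$ from Lemma~\ref{l:signed} with $v=g$, and let $F_{i,\mu}$ be row $i$ of $[T_{\mu2}M_2\ \cdots\ T_{\mu g}M_g]$. Then \eqref{e:frame} follows from $TT\T=gI$ and $T_{\mu1}=I$.
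\end{proof}

The second construction is our source of regions whose size is $4\pmod8$.

\begin{lemma}\label{l:punct}
Let $w-1$ be a prime congruent to $1\pmod4$. Let $R_1,\dots,R_{2w}$ be regions with $g$ cells and loss $\delta$, and let $z_j\in R_j$, where $z_1=\dots=z_w$ and $z_{w+1}=\dots=z_{2w}$. If the sets $R_j\setminus\{z_j\}$ are disjoint, then their union is a $(2w,g)$-frame with loss $\delta+1/w$.
\end{lemma}

\begin{proof}
Let $Q_0=(\chi(x-y))$, where $\chi$ is the quadratic character of $\F_{w-1}$. Then $Q_0$ is symmetric, has zero row sums, and satisfies $Q_0^2=(w-1)I-J$. Hence the following part of Paley's matrix~\cite{Pa},
\[
\Pi=\left[\begin{array}{cc|cc}Q_0+I&-\mathbf 1&Q_0-I&\mathbf 1\\Q_0-I&\mathbf 1&-Q_0-I&\mathbf 1\end{array}\right],
\]
has $2w-2$ orthogonal rows, each summing to zero on either side of the bar. Choose orthogonal balanced functions $E_{j,\mu}$ on $R_j$, negated if necessary so that $E_{j,\mu}(z_j)=1$. Let $F_{i,\mu}=\Pi(i,j)E_{j,\mu}$ on $R_j\setminus\{z_j\}$. Then \eqref{e:frame} holds with $S=2w$. The sum of $F_{i,\mu}$ on a row or column of the array is $-\sum\Pi(i,j)$, taken over those $j$ for which $z_j$ is in that row or column. This is zero.
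\end{proof}

\section{Embedding a frame}\label{s:embed}

Let $b\ge4$ be a power of $2$, and put
\[
V=8Gb^2,\qquad K=4GV .
\]
The goal of this section is the following result.

\begin{theorem}\label{t:embed}
Let $q\ge K$ be a prime with $q\equiv1\pmod4$, and let $g\le q$ be even. Let $S\equiv4\pmod8$, and let $h$ be an odd multiple of $K/2$, with $q^7\le S\le h\le n^2$. Suppose that $R$ is the disjoint union of an $(S,g)$-frame with loss $\delta$ and $h/b^2$ rectangles of shape $bq\times bq$. Then $R$ has $N=hq^2+S(g-1)$ cells and loss
\[
O\Big(\delta+\frac1b+\frac Vq+\Big(1-\frac Sh\Big)+\Big(1-\frac gq\Big)\Big).
\]
\end{theorem}

Two matrices $\Theta,\Theta'$ are \emph{amicable} if $\Theta'\Theta\T$ is symmetric. We will construct a family of pairwise amicable matrices whose rows are balanced functions, and substitute them into an array built from Lemmas~\ref{l:skew} and~\ref{l:kolp}.

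\subsection{Matrices from the affine plane}

For points $x=(x_1,x_2)$ and $z=(z_1,z_2)$ of $\F_q^2$, put $x*z=x_2+z_2-x_1z_1$. Let $\ell_x=\{z:x*z=0\}$, a line of slope $x_1$. Let $\chi$ be the quadratic character of $\F_q$. Define symmetric matrices indexed by $\F_q^2$ as follows. The entry $A(x,z)$ is $1$ if $z\in\ell_x$ and $0$ otherwise. The entry $\Lambda(x,z)$ is $1$ if $x_1=z_1$ and $0$ otherwise. Finally, $B(x,z)=\chi(x*z)$ and $Q(x,z)=\chi(x_1-z_1)$. Direct calculation gives
\begin{gather*}
A^2=qI-\Lambda+J,\qquad B^2=q^2I-q\Lambda,\qquad\Lambda^2=q\Lambda,\qquad Q^2=q^2\Lambda-qJ,\\
A\Lambda=J,\qquad Q\Lambda=qQ,\qquad AQ=B\Lambda=BQ=0 .
\end{gather*}
Also, $AB(x,x')$ is $q\chi(x_2-x_2')$ if $x_1=x_1'$ and is $0$ otherwise. All of these products are symmetric, and all four matrices have constant row sums. Hence the eight sign matrices
\begin{equation}\label{e:eight}
B\pm A,\qquad Q\pm\Lambda,\qquad J-2I,\qquad J-2A,\qquad J-2\Lambda,\qquad J
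\end{equation}
commute. We say that $\alpha I+\lambda\Lambda+\eta J$ has \emph{type} $(\alpha,\lambda)$, and use the same term for its Kronecker product with an identity matrix. We will need these types:
\begin{equation}\label{e:types}
\begin{array}{c|c@{\qquad\qquad}c|c}
(B+A)^2+(B-A)^2&2(q+1)\,(q,-1)&(J-2A)^2&(4q,-4)\\
(Q+\Lambda)^2+(Q-\Lambda)^2&2(q+1)\,(0,q)&(J-2\Lambda)^2&(0,4q)\\
(J-2I)^2&(4,0)&J^2&(0,0)
\end{array}
\end{equation}

Choose lines $L_1,\dots,L_V$ through the origin, with distinct slopes in $\F_q\setminus\{0,1\}$. Call a point $x$ \emph{retained} if it lies on no $L_y$, and $x_1$ is not $0$, $1$ or the slope of any $L_y$. There are $q-V-2$ possible values of $x_1$, and each occurs in $q-V$ retained points. For each matrix $E$ in \eqref{e:eight} there is a constant $\sigma_E$ such that
\begin{equation}\label{e:sigma}
\sum_{z\in L_y}E(x,z)=\sigma_E\qquad\text{for all $y\in[V]$ and all retained $x$.}
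\end{equation}
Indeed, the corresponding sums for $A,B,\Lambda,Q,I,J$ are $1,0,1,0,0,q$.

\subsection{Amicable balanced matrices}

Write $4G=2^k$. Following \cite[\S3]{Yo}, let $C_j=I_{2^{k-1-j}}\otimes Y\otimes W^{\otimes j}$ for $0\le j<k$. These skew-symmetric matrices anticommute with each other and with $W^{\otimes k}$, their supports partition the off-diagonal cells, and $C_jC_j\T=2^jI$. For $0\le r<4G$, let $C(r)$ be the sum of the $C_j$ over the positions $j$ of the ones in the binary expansion of $r$. Then $C(r)C(r)\T=rI$, and $C(r)$ is amicable with $W^{\otimes k}$.

Let $H=H_b\otimes H_b$, where $H_b$ is the Kronecker power of $W$ of order $b$. Let $D$ be the diagonal part of $H$. Given $0\le r_1,r_2<4G$, define four matrices of order $V$ by
\begin{align*}
P&=W^{\otimes k}\otimes W\otimes H,&X_1&=C(r_1)\otimes I_2\otimes I,\\
P'&=(I+C(4G-1))\otimes(I+Y)\otimes DH,&X_2&=C(r_2)\otimes Y\otimes I .
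\end{align*}
Both $P$ and $P'$ are Hadamard matrices, and $P$ is amicable with $P'$, $X_1$ and $X_2$. The matrices $X_1$ and $X_2$ have disjoint supports, on which they agree with $P'$, and $X_iX_i\T=r_iI$.

We write their indices as $y=(j,s)\in[8G]\times[b]^2$, where $s$ indexes $H$. Exactly $(b-1)^2$ rows of $H$ are balanced when viewed as $b\times b$ arrays. Fix one of these, and call it $\beta$. Call $y=(j,s)$ \emph{retained} if row $s$ of $H$ is one of the other $b^2-2b$.

The matrices that follow have a row $(y,x)$ for each retained $y$ and retained $x$. They have a column $(j,s,z)$ for each $(j,s)\in[8G]\times[b]^2$ and $z\in\F_q^2$. We identify the columns with the cells of $8G$ rectangles of shape $bq\times bq$, by placing $(j,s,z)$ in row $(s_1,z_2)$ and column $(s_2,z_2-z_1)$ of rectangle $j$.

Define the sign matrix $Z(X_1,X_2)$ as follows. Its entry in row $(y,x)$ and column $(y',z)$ is $-P'(y,y')$ if $z\in\ell$ and is $P'(y,y')$ otherwise, where
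\[
\ell=\begin{cases}
\ell_x&\text{if }X_1(y,y')\ne0,\\
\{z:z_1=x_1\}&\text{if }X_2(y,y')\ne0,\\
L_y&\text{otherwise.}
\end{cases}
\]
Put $Z_0=Z(X_1,X_2)$, $Z_1=Z(X_1,0)$ and $Z_2=Z(0,X_2)$.

Lastly, let $\Psi$ consist of $V$ rows of a Hadamard matrix of order $8Gq$, which exists by Corollary~\ref{c:signed}(c). Index its columns by $[8G]\times\F_q$. Let $\Phi$ have the entry $\beta(s)\Psi(y,(j,z_2))$ in row $(y,x)$ and column $(j,s,z)$.

\begin{lemma}\label{l:plug}
Let $\mathcal M$ consist of $Z_0,Z_1,Z_2$ and the eight matrices $P\otimes E$, for $E$ in \eqref{e:eight}, restricted to retained rows.
\begin{enumerate}
\item[(a)] The rows of $\Phi$ and of every member of $\mathcal M$ are balanced on each rectangle.
\item[(b)] The members of $\mathcal M$ are pairwise amicable, and $\Theta\Phi\T=0$ for all $\Theta\in\mathcal M$.
\item[(c)] $(P\otimes E)(P\otimes E)\T=VI\otimes E^2$. The matrices $Z_1Z_1\T$, $Z_2Z_2\T$ and $\Phi\Phi\T$ have types $r_1(4q,-4)$, $r_2(0,4q)$ and $(0,0)$ respectively. The type of $Z_0Z_0\T$ is $r_1(4q,-4)+r_2(0,4q)$.
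\end{enumerate}
\end{lemma}

\begin{proof}
On a given rectangle, a row of $P\otimes E$ or $\Phi$ is the product of a balanced function of $s$ and a function of $z$, so it is balanced. Each line $\ell$ used in $Z_i$ has slope other than $0$ and $1$. It therefore meets every row and column of the $q\times q$ subarray $(j,s,\cdot)$ once, and the row and column sums of that subarray all equal $(q-2)P'(y,(j,s))$. This is a balanced function of $s$, which proves (a).

Retained rows of $P$ and $P'$ are orthogonal to $\beta$ for each fixed $j$. So $(P\otimes E)\Phi\T=0$. A function of $z_2$ has the same sum on each of the lines $\ell$, so $Z_i\Phi\T=0$ as well. Also $\Phi\Phi\T=Vq^2I\otimes J$.

The matrices $P\otimes E$ are pairwise amicable because the matrices \eqref{e:eight} are symmetric and commute. If $E$ has row sums $\tau_E$, then by \eqref{e:sigma}, on retained indices,
\[
(P\otimes E)Z(X_1,X_2)\T=(\tau_E-2\sigma_E)PP'^{\mathsf T}\otimes J-2PX_1\T\otimes(EA-\sigma_EJ)-2PX_2\T\otimes(E\Lambda-\sigma_EJ).
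\]
This is symmetric, and it remains so if $X_1$ or $X_2$ is replaced by $0$.

Now consider the functions on $\F_q^2$ that are $-1$ on a line and $1$ elsewhere. Those belonging to $\ell$ and $\ell'$ have inner product $(q-2)^2+4(|\ell\cap\ell'|-1)$. Two of our lines can be equal or parallel only if both are of the form $\ell_x$, both are vertical, or both are the same $L_y$. Hence, for $X_i',X_i''\in\{X_i,0\}$,
\begin{align*}
Z(X_1',X_2')Z(X_1'',X_2'')\T={}&4X_1'X_1''^{\mathsf T}\otimes(qI-\Lambda)+4X_2'X_2''^{\mathsf T}\otimes(q\Lambda-J)\\
&+\big(V(q-2)^2+4(q-1)\kappa\big)I\otimes J .
\end{align*}
Here $\kappa$ is the number of places in a row at which $X_1',X_2',X_1'',X_2''$ all vanish, and it does not depend on the row. This gives the remaining claims.
\end{proof}

\subsection{Proof of Theorem~\ref{t:embed}}

Give each of the ten members $\Theta$ of $\mathcal M\setminus\{Z_0\}$ a multiplicity $l_\Theta\ge0$, and apply Lemma~\ref{l:skew} to these ten numbers. For $U\in\U$, let $\Theta_U$ be the matrix whose multiplicity gave rise to $U$, with $\Theta_U=P\otimes J$ for $U\in\U_0$. Let $H_U$, for $U\in\U$, be matrices of order $G$ from Lemma~\ref{l:kolp}. Let $C$ be the analogue of $C(G-1)$ in order $G$, so that $C$ has zero diagonal, other entries $\pm1$, and $CC\T=(G-1)I$. Form the sign matrix
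\[
\Xi=I_{2p}\otimes(I_G\otimes Z_0+C\otimes\Phi)+\sum_{U\in\U}U\otimes H_U\otimes\Theta_U .
\]
Its rows are balanced functions on $pK/(2b^2)$ rectangles of shape $bq\times bq$.

The cross terms in $\Xi\Xi\T$ cancel. Those involving $\Phi$ vanish by Lemma~\ref{l:plug}(b). The matrix $U\otimes H_U\otimes\Theta_UZ_0\T$ is skew-symmetric, and so is $UU'^{\mathsf T}\otimes H_UH_{U'}\otimes\Theta_U\Theta_{U'}\T$ for $U\ne U'$. Therefore
\begin{equation}\label{e:gram}
\Xi\Xi\T=I\otimes\Big(Z_0Z_0\T+(G-1)\Phi\Phi\T+GVI\otimes J^2+4G\sum_\Theta l_\Theta\Theta\Theta\T\Big).
\end{equation}
We will choose $r_1$, $r_2$ and the multiplicities so that $pK/2=h$ and \eqref{e:gram} has type $(N,-Sg)$. Name the multiplicities as in this table, where $E$ stands for $P\otimes E$.
\[
\begin{array}{c|cccccccc}
\Theta&B\pm A&Q\pm\Lambda&J-2I&J-2A&J-2\Lambda&J&Z_1&Z_2\\\hline
l_\Theta&m_1&m_2&l_0&l_1'&l_2'&l_J&l_1&l_2
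\end{array}
\]
Put $e_0=Kl_0$ and $e_i=r_i(1+4Gl_i)+Kl_i'$ for $i=1,2$. By \eqref{e:types} and Lemma~\ref{l:plug}(c), the type $(\alpha,\lambda)$ of \eqref{e:gram} is given by
\begin{align*}
\alpha&=2Kq(q+1)m_1+4e_0+4qe_1,\\
\alpha+q\lambda&=2Kq^2(q+1)m_2+4e_0+4q^2e_2 .
\end{align*}
Choose $0\le l_0<q^2$ so that $4e_0\equiv N-Sgq\pmod{q^2}$, and let
\[
a_1=\frac{N-4e_0}{4q},\qquad a_2=\frac{N-Sgq-4e_0}{4q^2}.
\]
These are odd integers, because $N\equiv4\pmod8$ while $g$ and $e_0$ are even. The type is $(N,-Sg)$ precisely when
\begin{equation}\label{e:need}
e_i+\tfrac12K(q+1)m_i=a_i\qquad(i=1,2).
\end{equation}

Let $r_i$ be the least residue of $a_i$ modulo $4G$. Since $r_i$ is odd and $V$ is a power of $2$, there is $0\le l_i<V$ with $r_i(1+4Gl_i)\equiv a_i\pmod K$. (A similar device is used in~\cite{Yo}.) Next choose $0\le l_i'<(q+1)/2$ so that $e_i\equiv a_i\pmod{K(q+1)/2}$. Then $e_0<q^3$ and $e_1,e_2\le2q^2$. Since $h\ge S$ and $g\le q$, we have
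\[
N-Sgq=hq^2-S(gq-g+1)\ge S(q-1).
\]
As $S\ge q^7$, it follows that $a_1\ge a_2\ge2q^2$. So \eqref{e:need} defines non-negative integers $m_1$ and $m_2$.

It remains to choose $l_J$ so that $pK/2=K/2+K\sum_\Theta l_\Theta$ equals $h$. By \eqref{e:need},
\[
2K(m_1+m_2)\le\frac{4(a_1+a_2)}{q+1}\le\frac N{q^2}-\frac{Sg}{q(q+1)}=h-\frac{S(q+1-g)}{q^2(q+1)}\le h-\frac{q^4}2,
\]
whereas $K/2+K(l_0+l_1+l_2+l_1'+l_2')\le2q^3$. As $h\equiv K/2\pmod K$, a suitable integer $l_J\ge0$ exists. All multiplicities are at most $h\le n^2$, as Lemma~\ref{l:skew} requires.

Each row of $\Xi$ now has $hq^2=N-Sg+S$ entries, and this determines the coefficient of $J$ in \eqref{e:gram}. Thus
\[
\Xi\Xi\T=I\otimes(NI-Sg\Lambda+SJ).
\]
The rows of $\Xi$ are indexed by pairs $(i,x)$, where $i$ takes $(1-2/b)h$ values and $x$ is retained. Match as many values of $i$ as possible with values of the first index of the frame. Likewise, match values of $x_1$ with values of its second index. Extend row $(i,x)$ of $\Xi$ to $R$ by using $F_{i,x_1}$ on the frame. By \eqref{e:frame}, this adds $I\otimes(Sg\Lambda-SJ)$ to the Gram matrix, so the extended functions are orthogonal. They are balanced, and their number is at least
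\[
\min\{(1-\delta)S,(1-2/b)h\}\cdot\min\{(1-\delta)g,\,q-V-2\}\cdot(q-V).
\]
Since $N\le hq(q+1)$, the loss is as claimed.\qed

\section{Dissections}\label{s:dissect}

Let $b\ge4$ be a power of $2$, let $v=2\cdot3^j$, and put $m=vb$. A \emph{piece} is a rectangle of shape $v\times b$ or $b\times v$. A rectangle is \emph{admissible} if one of its sides is divisible by $m$, and the other is even and at least $m$. Every even integer that is at least $m$ is a sum of copies of $v$ and $b$, because $\gcd(v,b)=2$. Hence every admissible rectangle can be partitioned into pieces.

\begin{lemma}\label{l:pack}
Let $R$ be admissible, let $m\mid d$, and let $t\ge0$ be an integer with $td^2\le|R|-3dn$. Then $R$ can be partitioned into $t$ rectangles of shape $d\times d$ and at most four admissible rectangles.
\end{lemma}

\begin{proof}
Let $R$ have shape $x\times y$, where $m\mid y$. Let $x_0$ and $y_0$ be the largest multiples of $d$ with $x_0\le x-m$ and $y_0\le y$. Outside an $x_0\times y_0$ subrectangle there are at most $3dn$ cells. They form rectangles of shapes $(x-x_0)\times y$ and $x_0\times(y-y_0)$, each admissible or empty. Divide the $x_0\times y_0$ rectangle into $d\times d$ blocks and take the first $t$ in reading order. The remaining blocks form at most two admissible rectangles.
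\end{proof}

A \emph{tile} is an $m\times m$ rectangle with a distinguished cell, called its \emph{corner}. Deleting the corner gives a \emph{punctured tile}.

\begin{lemma}\label{l:tiles}
Let $w\ge m$ be even, and let $a,a'$ be positive integers such that
\[
wa\equiv n,\quad wa'\equiv-n\pmod m\qquad\text{and}\qquad n\ge(w\max\{a,a'\}+1)m .
\]
Then the $n\times n$ array can be partitioned into $w^2aa'$ punctured tiles and three admissible rectangles, one of which has shape $(n-wa)\times(n-wa'm)$. There are $waa'$ different corners, and each is the corner of $w$ tiles.
\end{lemma}

\begin{proof}
For each $(i,\alpha)\in\mathbb Z_w\times[a]$ choose a row $\rho_{i,\alpha}$ and a set $B_{i,\alpha}$ of $m-1$ rows, all disjoint. Let $\mathcal A$ be the set of rows $\rho_{i,\alpha}$, let $\mathcal B$ be the union of the sets $B_{i,\alpha}$, and let $\mathcal E$ be the set of remaining rows. Define columns $\rho'_{i',\alpha'}$ and sets $B'_{i',\alpha'},\mathcal A',\mathcal B',\mathcal E'$ similarly, for $(i',\alpha')\in\mathbb Z_w\times[a']$. For all $i,\alpha,i',\alpha'$ take the tile
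\[
(B_{i,\alpha}\cup\{\rho_{i+i',\alpha}\})\times(B'_{i',\alpha'}\cup\{\rho'_{i+i',\alpha'}\}),
\]
with corner $(\rho_{i+i',\alpha},\rho'_{i+i',\alpha'})$. Each corner is used $w$ times, and the punctured tiles partition
\[
\big((\mathcal A\cup\mathcal B)\times(\mathcal A'\cup\mathcal B')\big)\setminus(\mathcal A\times\mathcal A').
\]
The rest of the array is partitioned by $\mathcal A\times(\mathcal A'\cup\mathcal E')$, $\mathcal E\times(\mathcal A'\cup\mathcal B')$ and $(\mathcal B\cup\mathcal E)\times\mathcal E'$. Their shapes are $wa\times(n+wa'-wa'm)$, $(n-wam)\times wa'm$ and $(n-wa)\times(n-wa'm)$, so they are admissible.
\end{proof}

\section{Large sets of MOFS}\label{s:large}

We now prove Theorem~\ref{t:lower}. The punctured tiles will give us an odd number of frames. Theorem~\ref{t:embed} turns each frame into a region of small loss, and Lemma~\ref{l:copies} gathers such regions into larger frames. After $28$ rounds a single region remains, and it is the whole array. We use the fact that $[x,x+x^{2/3}]$ contains a prime congruent to $1\pmod{12}$ for all large $x$; see~\cite{BHP}.

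\subsection{The parameters}

Let $n\equiv2\pmod4$ be large. Choose a prime $q\equiv1\pmod{12}$ with $n^{1/39}\le q\le2n^{1/39}$. Let $b$ be the power of $2$ in $(q^{1/5}/2,\,q^{1/5}]$, and let $v=2\cdot3^j$ lie in $[b,3b)$. Put
\[
m=vb,\qquad M=9^jK=8G^2m^2,\qquad\eps=G^2/b=n^{-1/195+o(1)} .
\]
Then $M=O(\eps q)$. Any odd multiple of $M/2$ is an odd multiple of $K/2$ and is divisible by $m^2$.

Choose $w$ so that $w-1$ is a prime congruent to $1\pmod{12}$ and
\begin{equation}\label{e:w}
1-\frac2b\le\frac{w^3q^{54}}{2n^2}\le1-\frac1b .
\end{equation}
This is possible because $w\asymp q^8$, so that $1/b$ is much larger than $w^{-1/3}$. Choose a prime $q'\equiv1\pmod4$ with $w/2<q'\le w/2+O(w^{2/3})$.

Let $g$ be the multiple of $M$ in $(q-M,q]$. Since $w/2$ is coprime to $6$ and $n/2$ is odd, there are odd integers $a,a^*\in[q-M,q-1]$ with $wa\equiv n$ and $wa^*\equiv-n\pmod M$. Put $a'=a^*(g-1)^{24}$, so that $wa'\equiv-n\pmod M$. For $1\le t\le28$ define
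\[
(q_t,g_t)=\begin{cases}
(q,\,a+1)&\text{if }t=2,\\
(q,\,a^*+1)&\text{if }t=3,\\
(q',\,w/2+1)&\text{if }t=27,\\
(q,\,g)&\text{otherwise.}
\end{cases}
\]
Each $g_t$ is even, and $(1-O(\eps))q_t\le g_t\le q_t$. Let $c_t=\prod_{i>t}(g_i-1)$. These numbers are odd, with $c_1=waa'/2$ and $c_{28}=1$.

Let $s_0=2w$ and $s_t=h_tq_t^2+(g_t-1)s_{t-1}$, where the $h_t$ are chosen as follows.
\begin{itemize}
\item For $t\le26$, let $h_t$ be the least odd multiple of $M/2$ that is at least $s_{t-1}$.
\item Let $h_{27}$ be an odd multiple of $M/2$ in $[s_{26},\,s_{26}+Mq^2)$ for which $q^2$ divides $n^2-(g-1)s_{27}$. One exists because $(g-1)q'M$ is coprime to $q$.
\item Let $h_{28}=(n^2-(g-1)s_{27})/q^2$, so that $s_{28}=n^2$.
\end{itemize}
Expanding the recurrence gives
\begin{equation}\label{e:area}
n^2=\sum_{t=1}^{28}c_th_tq_t^2+w^2aa'(g-1).
\end{equation}
The last term is congruent to $n^2$ modulo $M$, and each of the first $27$ terms of the sum is congruent to $M/2$. Hence $h_{28}$ is also an odd multiple of $M/2$.

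For $t\le27$ we have $s_t=s_{t-1}q_t^2(1+O(1/q))$. Thus $s_{26}\asymp q^{60}$ and $s_{27}=\frac12w^3q^{52}(1+O(1/q))$. By \eqref{e:w}, we get $1\le h_{28}/s_{27}\le1+O(1/b)$. To summarise, for $1\le t\le28$,
\begin{equation}\label{e:hyp}
s_{t-1}\equiv4\pmod8\qquad\text{and}\qquad q_t^7\le s_{t-1}\le h_t\le(1+O(\eps))s_{t-1}.
\end{equation}
Also $h_t\le n^2$, $q_t\ge K$ and $V/q_t=O(\eps)$.

\subsection{Cutting up the square}

Since $wa'm=O(q^{34})=o(n)$, Lemma~\ref{l:tiles} applies. For each $t$ we wish to remove $c_th_t/m^2$ rectangles of shape $mq_t\times mq_t$ from its three admissible rectangles.

The rectangles for $t=27$ have $O(n^2/q)$ cells in total, and $mq'=o(n)$. By Lemma~\ref{l:pack}, they can be taken from the admissible rectangle of shape $(n-wa)\times(n-wa'm)$. This leaves at most six admissible rectangles. By \eqref{e:area}, their total size exceeds the number of cells needed for all other $t$ by exactly
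\[
\Delta=w^2aa'(g-m^2)\asymp q^{43}.
\]
As $\Delta\ge18mqn$, Lemma~\ref{l:pack} supplies all of the required $mq\times mq$ rectangles. Subdividing, we have for each $t$ a stock of $c_th_t/b^2$ rectangles of shape $bq_t\times bq_t$.

What is left, apart from the punctured tiles, is a union of admissible rectangles with $\Delta$ cells. Cut it into pieces, and allot $(g-m^2)/m$ of them to each tile. We can arrange that no tile receives the piece containing its own corner. Indeed, at most $waa'$ pieces contain a corner, each of these is forbidden for at most $mw$ tiles, and there are $w^2aa'>waa'+mw$ tiles. So such pieces may be allotted first, to distinct tiles.

\subsection{Assembling the squares}

A tile together with its allotted pieces is a disjoint union of $g/m$ pieces, and $g/m$ is even. By parts (a) and (b) of Corollary~\ref{c:signed}, it is a region with $g$ cells and loss $O(\eps)$. Pair up the $waa'$ corners. By Lemma~\ref{l:punct}, we obtain $c_1$ disjoint $(s_0,g_1)$-frames with loss $O(\eps)$.

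Suppose that we have $c_t$ disjoint $(s_{t-1},g_t)$-frames with loss $O(\eps)$. Add to each of them $h_t/b^2$ rectangles from the stock for $t$. By \eqref{e:hyp} and Theorem~\ref{t:embed}, this gives $c_t$ disjoint regions, each with $s_t$ cells and loss $O(\eps)$. If $t<28$, then split them into $c_{t+1}$ groups of $g_{t+1}-1$. By Lemma~\ref{l:copies}, each group is an $(s_t,g_{t+1})$-frame with loss $O(\eps)$.

The number of rounds is fixed, so the implied constants remain absolute. Round $28$ produces one region with $n^2$ cells and loss $O(\eps)$. Hence $f(n)\ge(1-O(\eps))n^2$. Since $\eps=n^{-1/195+o(1)}$, Theorem~\ref{t:lower} follows.\qed

\section{Concluding remarks}\label{s:conc}

We have determined $f(n)$ asymptotically, but not exactly. Theorem~\ref{t:upper} is sharp for $n=2$ and $n=6$, and it is natural to ask whether $f(n)=(n-2)^2+1$ for every $n\equiv2\pmod4$. We have been unable to prove or disprove this. A positive answer would give $n^2-O(n)$ orthogonal sign vectors of length $n^2$, well beyond the $n^2-O(n^{3/2})$ provided by~\cite{Yo}. It would already be of interest to find one further order at which the bound is attained. The first open case is $n=10$, where we now know that $17\le f(10)\le65$.

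We have not tried to optimise the exponent in Theorem~\ref{t:lower}, and our construction applies only to very large orders. A simpler construction, giving more than $17$ squares for moderate $n\equiv2\pmod4$, would be welcome.

\end{document}
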